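\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pe}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\has}{\qquad\mbox{a.s.}}
\newcommand{\nod}{\noindent}

\begin{document}
\centerline{\Large\bf A Short Proof of the Strong Laws for}
\medskip
\centerline{\Large\bf Maximal Local Time on Lines and Subspaces}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\nod{\it Abstract}: Cs\'aki, F\"oldes and R\'ev\'esz showed that the
maximal local time of the planar simple random walk on a lattice line
lies asymptotically between $(\log n)^2/(8\pi)$ and $(\log n)^2/(2\pi)$.
We give a short proof, based on an inequality obtained by applying the
strong Markov property twice. The same inequality gives their laws for
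subspaces in higher dimension. A separate argument, not needed for these
results, shows that $1/(2\pi)$ is the exact constant on a line.

\bigskip
\nod AMS Subject Classification: Primary 60G50; Secondary 60F15, 60J55.

\bigskip
\nod Keywords: simple random walk, maximal local time, strong Markov
property.

\section{Introduction and main results}

Let $S_0=0,S_1,S_2,\dots$ be the simple symmetric random walk on $\Z^d$.
For $x\in\Z^d$ and $H\subseteq\Z^d$ write
$$
\xi(x,n):=\#\{0\le i\le n:\ S_i=x\},\qquad
\xi_H(n):=\max_{x\in H}\xi(x,n).
$$
Counting the visit at time zero changes these quantities by at most one,
so it has no effect on the theorems below. Throughout, $H$ is a subgroup
of $\Z^d$, and
$$
v(n):=\sum_{i=0}^n\pe(S_i\in H),\qquad
q(n):=\pe(S_i=0\mbox{ for some }1\le i\le n).
$$

\medskip
\nod{\bf 1.1 Two dimensions.}

\medskip
\nod For the whole plane, Erd\H os and Taylor \cite{ET} found the
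asymptotic bounds $(\log n)^2/(4\pi)$ and $(\log n)^2/\pi$. The gap was
closed four decades later.

\bigskip
\nod{\bf Theorem A} (Dembo, Peres, Rosen and Zeitouni \cite{DPRZ})
$$
\lim_{n\to\infty}\frac{\xi_{\Z^2}(n)}{(\log n)^2}=\frac1\pi\has
$$

Now let $L=\{x\in\Z^2:\ a_1x_1+a_2x_2=0\}$, where
$(a_1,a_2)\in\Z^2\setminus\{0\}$. Our main purpose is a short proof of the
following result, Theorem 1.1 of Cs\'aki, F\"oldes and R\'ev\'esz
\cite{CFR}.

\begin{theorem}\label{line}
For every such line $L$,
$$
\frac1{8\pi}\le\liminf_{n\to\infty}\frac{\xi_L(n)}{(\log n)^2}
\le\limsup_{n\to\infty}\frac{\xi_L(n)}{(\log n)^2}\le\frac1{2\pi}\has
$$
\end{theorem}

The lower bound in \cite{CFR} adapts the repeated trials of \cite{ET}.
The walk is given a fixed time to build up a large local time, one waits
for it to return to $L$, and the trial is repeated. To know how many
trials fit into $n$ steps, one needs a tail estimate for sums of the
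heavy-tailed waiting times, which is taken from \cite{CF}. The upper bound
uses a moderate deviation estimate, also from \cite{CF}, for the number of
visits to $L$. Both bounds use the local time tail estimates of \cite{ET}.

We keep the idea of restarting the walk on $L$, but we count visits to $L$
instead of steps. Waiting then costs nothing, and only expectations are
needed. The result is the inequality
$$
\pe(\xi_H(n)\le k)\,\pe(\xi_H(m)>k)\le\frac{v(m)}{v(n)},
$$
valid for every subgroup $H$ and all $k,m,n$. With it, Theorem \ref{line}
requires only the order of $v(n)$ and the first-order asymptotics of
$1-q(n)$. We prove both of these below.

It is asked in \cite[Section 5.2]{CFR} whether the limit in Theorem
\ref{line} exists. At the cost of an additional argument we can answer
this.

\begin{theorem}\label{exact}
For every such line $L$,
$$
\lim_{n\to\infty}\frac{\xi_L(n)}{(\log n)^2}=\frac1{2\pi}\has
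$$
\end{theorem}

The closest earlier result known to us is the continuous analogue for the
Cauchy process, proved by Daviaud \cite{D} with the excursion method of
\cite{DPRZ}. He also anticipated a discrete version for the coordinate
axis. Other proofs of Theorem A are due to Rosen \cite{R}, by excursions of
the walk, and to Jego \cite{J}, through the Gaussian free field. Jego works
in a general framework, which may also apply to a line; we have not checked
this. Our argument uses neither method, and it proves Theorem A as well.

\bigskip
\nod{\bf 1.2 Three and higher dimensions.}

\medskip
\nod For $d\ge3$ the walk is transient, so there is a constant
$0<\lambda_d<\infty$ such that
\begin{equation}\label{lambda}
q(n)\uparrow e^{-1/\lambda_d}\qquad\mbox{as }n\to\infty.
\end{equation}

\nod{\bf Theorem B} (Erd\H os and Taylor \cite{ET}) {\it For $d\ge3$,}
$$
\lim_{n\to\infty}\frac{\xi_{\Z^d}(n)}{\log n}=\lambda_d\has
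$$

Our inequality gives a single statement which contains Theorem B and
Theorems 1.4 and 1.5 of \cite{CFR}.

\begin{theorem}\label{high}
Let $d\ge3$ and let $H$ be a subgroup of $\Z^d$ with $v(n)\to\infty$. Then
$$
\lim_{n\to\infty}\frac{\xi_H(n)}{\log v(n)}=\lambda_d\has
$$
\end{theorem}

\begin{corollary}\label{sub}
Let $d\ge3$ and $H=\{x\in\Z^d:\ Mx=0\}$, where $M$ is an integer
$r\times d$ matrix of rank $r$. Then almost surely
$$
\lim_{n\to\infty}\frac{\xi_H(n)}{\log n}=\frac{\lambda_d}2
\quad\mbox{if }r=1,\qquad
\lim_{n\to\infty}\frac{\xi_H(n)}{\log\log n}=\lambda_d
\quad\mbox{if }r=2.
$$
\end{corollary}

For $r=2$ the proof in \cite{CFR} needs a further waiting time estimate,
derived there from the potential theory of aperiodic planar walks. Here
the two cases differ only in the size of $v(n)$. We do not discuss the
results of \cite{CFR} on balls.

Section 2 contains two classical facts and two lemmas. Theorem \ref{line}
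is deduced in Section 3, and Theorem \ref{high} in Section 4. Theorem
\ref{exact} is proved in Section 5, on which nothing earlier depends. The
letters $c,C,C_0,C_1,\dots$ stand for positive constants depending only on
$d$ and $H$, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminary facts and results}

The first two statements are classical (see \cite{LL} and \cite{DE}). We
include their proofs for completeness.

\bigskip
\nod{\bf Fact 1.} {\it Let $H=\{x\in\Z^d:\ Mx=0\}$, where $M$ is an
integer $r\times d$ matrix of rank $r$. For $n\ge2$ we have
$v(n)\asymp\sqrt n$ if $r=1$, and $v(n)\asymp\log n$ if $r=2$.}

\medskip
\nod{\bf Proof:} Put $Z_n=MS_n$. It suffices to show that
$\pe(Z_{2n}=0)\ge cn^{-r/2}$ and $\pe(Z_n=0)\le Cn^{-r/2}$. By Chebyshev's
inequality, $Z_n$ lies with probability at least $1/2$ in a fixed set of
at most $Cn^{r/2}$ points. Symmetry and the Cauchy--Schwarz inequality give
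$\pe(Z_{2n}=0)=\sum_z\pe(Z_n=z)^2\ge cn^{-r/2}$.

Order the columns $m_1,\dots,m_d$ of $M$ so that the first $r$ are linearly
independent. Since $|\cos s|\le1-\frac12\sin^2s$, the characteristic
function of $Z_1$ satisfies
$$
\Big|\frac1d\sum_{j=1}^d\cos(\theta\cdot m_j)\Big|
\le\exp\Big(-\frac1{2d}\sum_{j=1}^r\sin^2(\theta\cdot m_j)\Big).
$$
The map $\theta\mapsto(\theta\cdot m_j)_{j\le r}$ preserves the uniform
measure on the torus. By Fourier inversion,
$\pe(Z_n=0)\le\big(\frac1{2\pi}\int_{-\pi}^{\pi}
e^{-n\sin^2s/(2d)}\,ds\big)^r\le Cn^{-r/2}$. $\Box$

\bigskip
\nod{\bf Fact 2.} {\it For $d=2$ we have $1-q(n)\sim\pi/\log n$.}

\medskip
\nod{\bf Proof:} We have
$\pe(S_{2i}=0)=\binom{2i}{i}^2 16^{-i}\sim1/(\pi i)$, so
$g(N):=\sum_{i\le N}\pe(S_i=0)\sim(\log N)/\pi$. Decomposing at the last
zero before or at time $N$,
$$
\sum_{i=0}^N\pe(S_i=0)\,(1-q(N-i))=1.
$$
The choice $N=n$ gives $(1-q(n))g(n)\le1$. For $N=\lfloor n\log n\rfloor$
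the last $n$ terms add up to $O(n/N)$, so $(1-q(n))g(N)\ge1-o(1)$.
Finally, $g(N)\sim g(n)$. $\Box$

\medskip
In the two lemmas, $d$ and the subgroup $H$ are arbitrary, and $k,m,n,t$
are nonnegative integers.

\begin{lemma}\label{first}
We have
\begin{equation}\label{upper}
\pe(\xi_H(n)>k)\le v(n)\,q(n)^k
\end{equation}
and
\begin{equation}\label{trial}
\pe(\xi_H(kt)>k)\ge q(t)^k.
\end{equation}
\end{lemma}

\nod{\bf Proof:} If $\xi_H(n)>k$, then there is a time $i\le n$ with
$S_i\in H$ after which the walk returns $k$ times to $S_i$, each return
taking at most $n$ steps. For fixed $i$ this has probability
$\pe(S_i\in H)q(n)^k$. Summing over $i$ gives (\ref{upper}). With
probability $q(t)^k$ each of the first $k$ returns to the origin takes at
most $t$ steps, which gives (\ref{trial}). $\Box$

\medskip
\nod{\bf Remark.} Summing over times, rather than sites, avoids a union
bound over the random set of visited points. The need for care with such a
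bound was pointed out by Asymont and Korshunov \cite{AK}.

\medskip
The next lemma is the main step. It combines the usual Green function
bound for a hitting probability with an argument of Wald's type.

\begin{lemma}\label{key}
We have
\begin{equation}\label{product}
\pe(\xi_H(n)\le k)\,\pe(\xi_H(m)>k)\le\frac{v(m)}{v(n)}.
\end{equation}
\end{lemma}

\nod{\bf Proof:} With $\min\emptyset=\infty$, let
$$
\sigma:=\min\{i:\ \xi_H(i)>k\},\qquad
w:=\be\,\#\{0\le i\le n:\ i<\sigma,\ S_i\in H\}\le n+1.
$$
Suppose that the walk is in $H$ at a stopping time $\tau$. Then
$S'_i=S_{\tau+i}-S_\tau$ is a simple random walk independent of the past.
Since $H$ is a group, $S'_i\in H$ if and only if $S_{\tau+i}\in H$.
Moreover $\sigma\le\tau+\sigma'$, where $\sigma'$ is defined from $S'$ as
$\sigma$ is from $S$.

First take $\tau=\sigma$, noting that $S_\sigma\in H$ when
$\sigma<\infty$. The expected number of visits to $H$ at times
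$\sigma\le i\le n$ is at most $\pe(\sigma\le n)v(n)$. Hence
$$
v(n)\le w+\pe(\sigma\le n)\,v(n),\qquad\mbox{that is,}\qquad
\pe(\sigma>n)\,v(n)\le w.
$$

Next let $\tau$ be the first time $i>m$ with $S_i\in H$. The visits up to
time $m$ contribute at most $v(m)$ to $w$. Later visits contribute only on
the event $\{\sigma>m,\ \tau<\infty\}$, which is determined by time $\tau$.
Each of them is a visit of $S'$ to $H$ at a time which is at most $n$ and
less than $\sigma'$. Hence
$$
w\le v(m)+\pe(\sigma>m)\,w,\qquad\mbox{that is,}\qquad
\pe(\sigma\le m)\,w\le v(m).
$$
The two inequalities give $\pe(\sigma>n)\pe(\sigma\le m)v(n)\le v(m)$,
which is (\ref{product}). $\Box$

\medskip
Taking $m=kt$ and using (\ref{trial}), we obtain for $t\ge2$
\begin{equation}\label{lower}
\pe(\xi_H(n)\le k)\le\frac{v(kt)}{v(n)\,q(t)^k}.
\end{equation}

\section{Proof of the two dimensional result}

{\bf Proof of Theorem \ref{line}.} Fix $K>0$ and put
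$k=\lfloor K(\log n)^2\rfloor$, $t=\lceil\sqrt n\,\rceil$. By Facts 1
and 2,
$$
v(n)=n^{1/2+o(1)},\qquad v(kt)=n^{1/4+o(1)},
$$
$$
q(n)^k=n^{-\pi K+o(1)},\qquad q(t)^k=n^{-2\pi K+o(1)}.
$$
Thus (\ref{upper}) and (\ref{lower}) read
$$
\pe(\xi_L(n)>k)\le n^{1/2-\pi K+o(1)},\qquad
\pe(\xi_L(n)\le k)\le n^{2\pi K-1/4+o(1)}.
$$
Along $n=2^j$, the first bound is summable if $K>1/(2\pi)$, and the second
is summable if $K<1/(8\pi)$. The Borel--Cantelli lemma gives the theorem
along this sequence. As $\xi_L(n)$ is nondecreasing and
$\log2^{j+1}\sim\log2^j$, it holds along all integers. $\Box$

\section{Proofs of the higher dimensional results}

{\bf Proof of Theorem \ref{high}.} Let $n_j$ be the first $n$ with
$v(n)\ge e^j$, so that $e^j\le v(n_j)\le e^j+1$. Fix $K>0$ and put
$k=\lfloor Kj\rfloor$. If $K>\lambda_d$, then (\ref{upper}) and
(\ref{lambda}) give the summable bound
$$
\pe(\xi_H(n_j)>k)\le(e^j+1)\,e^{-k/\lambda_d}.
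$$
If $K<\lambda_d$, then by (\ref{lambda}) we can fix $t$ with
$e\,q(t)^K>1$. Since $v(kt)\le kt+1$, (\ref{lower}) gives the summable
bound
$$
\pe(\xi_H(n_j)\le k)\le(kt+1)\,\big(e\,q(t)^K\big)^{-j}.
$$
Hence $\xi_H(n_j)/j\to\lambda_d$ almost surely. For $n_j\le n<n_{j+1}$ we
have $j\le\log v(n)<j+1$, and monotonicity completes the proof. $\Box$

\bigskip
\nod{\bf Proof of Corollary \ref{sub}.} By Fact 1,
$\log v(n)\sim\frac12\log n$ if $r=1$, and $\log v(n)\sim\log\log n$ if
$r=2$. Apply Theorem \ref{high}. $\Box$

\section{Further consequences and questions}

{\bf 5.1 The exact constant.}

\medskip
\nod The lower constant in Theorem \ref{line} is not sharp because
(\ref{trial}) looks at one site only. We now replace (\ref{trial}) by an
estimate which uses many sites, and then apply Lemma \ref{key} again.

We use a second moment which discounts paths that spend too long in some
block. This is a variant of the truncation in \cite{DPRZ}; see also
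Berestycki \cite{B} for Gaussian fields. Here the discount is a weight,
removed at the end by H\"older's inequality, in the spirit of the
fractional moment method of Kahane and Peyri\`ere \cite{KP}.

Let $d=2$, and let either $H=L$, $D=1$, or $H=\Z^2$, $D=2$. We prove
\begin{equation}\label{both}
\lim_{n\to\infty}\frac{\xi_H(n)}{(\log n)^2}=\frac D{2\pi}\has,
\end{equation}
which is Theorem \ref{exact} for $D=1$ and Theorem A for $D=2$.

Let $\tau$ be the exit time from the disc $\{\|x\|\le R\}$. Put
$\ell(x):=\#\{0\le i<\tau:\ S_i=x\}$ and $G(z,x):=\be_z\,\ell(x)$, where
the subscript indicates the starting point. The only further result that
we quote is the standard estimate for this Green function.

\bigskip
\nod{\bf Fact 3.} (\cite{LL}, Theorem 4.4.4 and Proposition 4.6.2)
{\it Uniformly in $R\ge2$ and $\|x\|,\|z\|\le R/2$,}
$$
G(z,x)=\frac2\pi\log\frac R{\max(\|z-x\|,1)}+O(1).
$$

The next lemma is a familiar Feynman--Kac supermartingale bound, as used by
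Donsker and Varadhan \cite{DV}.

\begin{lemma}\label{mart}
Let $\mu$ be a real function supported in the disc, let $b\ge1$, and put
$u(z)=b+\sum_xG(z,x)\mu(x)$. If $u\ge1$ on the support of $\mu$, then
$u\ge1$ everywhere and
$$
\be\exp\Big(\sum_x\frac{\mu(x)\ell(x)}{u(x)}\Big)\le u(0).
$$
\end{lemma}

\nod{\bf Proof:} Outside the disc $u=b$. Inside it
$\be_z\,u(S_1)=u(z)-\mu(z)$, so $u\ge1$ by the minimum principle. Since
$u-\mu\le ue^{-\mu/u}$, the process
$u(S_n)\exp\big(\sum_{i<n}\mu(S_i)/u(S_i)\big)$, stopped at $\tau$, is a
positive supermartingale. Apply Fatou's lemma. $\Box$

\medskip
Identify $H$ with $\Z^D$ by choosing a basis; this changes distances by a
bounded factor. For a large integer $h$ let $I=[0,2^h)^D$ and
$I'=[0,2^{h+1})^D$, where all cubes are taken in $\Z^D$. For $0\le s\le h$,
an {\it $s$-block} is one of the $2^{Ds}$ overlapping cubes
$$
2^{h-s}j+[0,2^{h-s+1})^D\subseteq I',\qquad j\in[0,2^s)^D.
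$$
For $x,y\in I$, let $s(x,y)$ be the largest $s\le h$ with
$|x-y|_\infty\le2^{h-s}$. At most $C2^{D(2h-s)}$ pairs have $s(x,y)=s$, and
each of them lies in some $s$-block. For a block $A$, let $\ell(A)$ and
$G(z,A)$ denote the {\it averages} of $\ell$ and $G(z,\cdot)$ over $A$.

Take $R=C_02^h$, with $C_0$ so large that Fact 3 applies on $I'$ and gives
$1\le G\le Ch$ on $I'\times I'$. Put $\kappa=(2/\pi)\log2$. By Fact 3 there
is a constant $C_1$ such that
\begin{equation}\label{g1}
|G(x,y)-\kappa s(x,y)|\le C_1\qquad(x,y\in I),
\end{equation}
and, for every $s$-block $A$,
\begin{equation}\label{g2}
G(z,x)\ge\kappa s-C_1,\qquad|G(z,A)-\kappa s|\le C_1\qquad(z,x\in A).
\end{equation}
For the last bound we used that the average over $x\in A$ of
$\log\big(2^{h-s}/\max(\|z-x\|,1)\big)$ is $O(1)$. Note that $s(x,x)=h$.

\begin{lemma}\label{many}
Let $k=\lfloor D\kappa h^2\log2\rfloor$ and $N=\#\{x\in I:\ \ell(x)>k\}$.
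For every $0<\theta<1$ and all large $h$,
$$
\pe(N>0)\ge2^{-5\theta h}.
$$
\end{lemma}

\nod{\bf Proof:} Given that $x$ is hit before $\tau$, the variable
$\ell(x)$ is geometric with mean $G(x,x)=\kappa h+O(1)$. Therefore
\begin{equation}\label{mean}
\be N=\sum_{x\in I}\frac{G(0,x)}{G(x,x)}\Big(1-\frac1{G(x,x)}\Big)^k
\ge\frac ch.
\end{equation}

For an $s$-block $A$ put $T_s=\kappa s+C_1+1$ and $Y_A=\exp(\ell(A)/T_s)$.
Apply Lemma \ref{mart} with $\mu={\bf 1}_A/|A|$ and $b=1$. By (\ref{g2}) we
have $1\le u\le T_s$ on $A$, so $\be Y_A\le u(0)\le Ch$. Consequently
\begin{equation}\label{weight}
Y:=\sum_{s=0}^h2^{-Ds}\sum_{s\mbox{\scriptsize-blocks }A}Y_A
\qquad\mbox{satisfies}\qquad\be Y\le Ch^2.
\end{equation}

Now let $x,y\in I$, possibly equal. Put $s=s(x,y)$, and let $A$ be an
$s$-block containing both points. Apply Lemma \ref{mart} with
$$
\mu={\bf 1}_{\{x\}}+{\bf 1}_{\{y\}}-(1-\theta){\bf 1}_A/|A|,\qquad
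b=5C_1+2.
$$
By (\ref{g1}) and (\ref{g2}),
$$
u\ge(1+\theta)T_s\ \mbox{ on }A,\qquad
u(x),\,u(y)\le\kappa(h+\theta s+C_2),\qquad u(0)\le Ch.
$$
With $p=(1-\theta)/(1+\theta)$, the lemma thus gives
$$
\be\Big[Y_A^{-p}\exp\Big(\frac{\ell(x)+\ell(y)}{\kappa(h+\theta s+C_2)}
\Big)\Big]\le Ch.
$$
If $\ell(x),\ell(y)>k$, then the exponential is at least
$2^{2D(h-\theta s-C_2)}$, because $h^2/(h+a)\ge h-a$ for $a\ge0$. Also
$Y^{-p}\le2^{Dps}Y_A^{-p}$. Hence
$$
\be\big[Y^{-p};\ \ell(x)>k,\ \ell(y)>k\big]
\le Ch\,2^{Dps-2D(h-\theta s)}.
$$
Sum over all pairs. Since $p-1+2\theta=2\theta^2/(1+\theta)$ and $D\le2$,
\begin{equation}\label{second}
\be[N^2Y^{-p}]\le Ch\sum_{s=0}^h2^{Ds(p-1+2\theta)}
\le Ch^2\,2^{4\theta^2h}.
\end{equation}

The Cauchy--Schwarz and H\"older inequalities give
$$
(\be N)^2\le\be[N^2Y^{-p}]\;\be[Y^p;\ N>0]
\le\be[N^2Y^{-p}]\,(\be Y)^p\,\pe(N>0)^{1-p}.
$$
As $1-p\ge\theta$, inserting (\ref{mean})--(\ref{second}) yields
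$\pe(N>0)^\theta\ge ch^{-6}2^{-4\theta^2h}$. The lemma follows. $\Box$

\bigskip
\nod{\bf Proof of (\ref{both}).} Since $v(n)\asymp n^{D/2}$, the upper
bound follows from (\ref{upper}) exactly as in Section 3.

For the lower bound fix $0<\theta<1$, take $k$ from Lemma \ref{many}, and
put
$$
m_h=\lceil2^{(2+6\theta)h}\rceil,\qquad n_h=\lceil2^{(2+18\theta)h}\rceil.
$$
Since $\|S_i\|^2-i$ is a martingale, $\be\tau\le(R+1)^2$, and so
$\pe(\tau>m_h)\le C2^{-6\theta h}$. For large $h$ we get
$$
\pe(\xi_H(m_h)>k)\ge\pe(N>0)-\pe(\tau>m_h)\ge\tfrac12\,2^{-5\theta h}.
$$
On the other hand $v(m_h)/v(n_h)\le C2^{-6\theta h}$. Lemma \ref{key} now
gives
$$
\pe(\xi_H(n_h)\le k)\le C2^{-\theta h},
$$
which is summable in $h$. We have $k\sim(2D/\pi)(h\log2)^2$ and
$\log n_h\sim(2+18\theta)h\log2$. By the Borel--Cantelli lemma and
monotonicity,
$$
\liminf_{n\to\infty}\frac{\xi_H(n)}{(\log n)^2}
\ge\frac{2D}{\pi(2+18\theta)^2}\has
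$$
Let $\theta\to0$. $\Box$

\bigskip
\nod{\bf 5.2 Open questions.}

\medskip
1. What is the order of $\xi_L(n)-(\log n)^2/(2\pi)$? The estimates above
identify only the leading term.

\medskip
2. Lemma \ref{key} uses that $H$ looks the same from each of its points.
Is there an equally short argument for the cones and wedges proposed in
\cite[Section 5.2]{CFR}?

\end{document}
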